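\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\be}{\mathbf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ocrit}{\mathcal O_{\mathrm{crit}}}
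\DeclareMathOperator{\WO}{WO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Small automorphic forms and Whittaker coefficients]{Small automorphic forms and their Whittaker coefficients: the optimal range for split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi proved that minimal and next-to-minimal automorphic forms on split simply-laced groups are determined by their Whittaker coefficients. We find the exact range of this statement for every split almost simple group over a number field. For a closed union $Z$ of nilpotent orbits, the forms with Whittaker support in $Z$ are determined by their Whittaker coefficients if and only if all elements of $Z$ have connected centralizer in the adjoint group. Outside type $A$ this forces the orbits to be spherical. For such orbits we prove one closed formula, indexed by the involutions of the Weyl group, for the form and for its Fourier coefficients along all parabolic subgroups. In height two, which includes the next-to-minimal case, the formula for the form contains no integral transforms. At the first orbit beyond the range we construct square-integrable forms all of whose Whittaker coefficients vanish.
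\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Fix a number field $\K$ with adele ring $\A$, a split almost simple $\K$-group $\bG$, and a Borel subgroup $B=TN$ with $T$ split. Let $G$ be a finite central extension of $\bG(\A)$ that splits over $\bG(\K)$, and let $\Gamma$ be the image of a splitting. Unipotent subgroups of $\bG(\A)$ lift canonically to $G$ \cite[Appendix I]{MW95}. An \emph{automorphic function} is a smooth function on $\Gamma\backslash G$ that is right invariant under an open subgroup of the finite part of $G$. Its \emph{Whittaker coefficients} are its Fourier coefficients along $N$ with respect to all characters, degenerate ones included.

Piatetski-Shapiro and Shalika \cite{PS,Sha} recovered a cusp form on $\mathrm{GL}_n$ from its Whittaker coefficients. On other groups this is impossible in general, but it becomes possible for forms attached to small nilpotent orbits. Extending work of Miller and Sahi \cite{MS}, Gourevitch, Gustafsson, Kleinschmidt, Persson and Sahi \cite{GGKPS2} gave explicit formulas for minimal and next-to-minimal forms on simply-laced groups. Their companion paper \cite{GGKPS1} gives an algorithm that reaches Whittaker coefficients whenever each rational orbit that occurs is principal in a $\K$-Levi subalgebra.

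In this paper we determine exactly how small a form has to be (Theorem \ref{thm:A}). The qualitative sufficiency of our condition could also be deduced from the criterion of \cite{GGKPS1}. The new points are its necessity (Theorem \ref{thm:E}) and closed formulas that hold, outside type $A$, on the whole optimal range (Theorems \ref{thm:B} and \ref{thm:C}).

\subsection{Fourier coefficients associated to Whittaker pairs}
We follow the notation of \cite{GGKPS2}. Let $\fg$ be the Lie algebra of $\bG$ over $\K$, let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $W$ be the Weyl group. For $\xi\in\fg^*$ we write $g\xi$ for $\Ad^*(g)\xi$, $\fg_\xi$ for the centralizer, and
\[
\supp\xi=\{\alpha\in\Phi:\xi(\fg_\alpha)\ne0\}.
\]
For a unipotent group $U$ we give $[U]=U(\K)\backslash U(\A)$ volume one. Fix a non-trivial character $\chi$ of $\A/\K$ and put $\chi_\xi(u)=\chi(\xi(\log u))$.

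If $\ad S$ is semisimple with rational eigenvalues, $\fg^S_r$, $\fg^S_{\ge r}$, etc.\ denote sums of its eigenspaces. A \emph{Whittaker pair} $(S,\varphi)$ consists of such an $S$ and of $\varphi\in(\fg^*)^S_{-2}$. Its Fourier coefficient is
\[
\cF_{S,\varphi}[\eta](g)=\int_{[N_{S,\varphi}]}\eta(ng)\chi_\varphi(n)^{-1}dn,
\qquad \Lie N_{S,\varphi}=\fg^S_{>1}\oplus(\fg_1^S\cap\fg_\varphi).
\]
When $N_{S,\varphi}=N$ this is the Whittaker coefficient $\cW_\varphi[\eta]$. Let $f_\varphi\in\fg$ correspond to $\varphi$ under the Killing form. The pair is \emph{neutral} if there is an $\mathfrak{sl}_2$-triple $(e,S,f_\varphi)$, the zero triple being allowed. Let $\WO(\eta)$ be the set of rational orbits with a non-zero neutral coefficient. For a Zariski closed union $Z$ of geometric nilpotent orbits, we say that $\eta$ has \emph{Whittaker support in $Z$} if all members of $\WO(\eta)$ lie in $Z$.

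\subsection{Statement of Theorem \ref{thm:A}}
Table \ref{tab} defines a \emph{critical orbit} $\Ocrit$ in each type other than $A$. Let $\cN$ be the union of the nilpotent orbits whose closure does not contain $\Ocrit$.

\begin{table}[h]
\caption{The critical orbits.}\label{tab}
\begin{tabular}{lll}\toprule
type & $\Ocrit$ & orbits in $\cN$\\ \midrule
$A_n$ & none & all\\
$B_n$, $n\ge2$ & $(3,1^{2n-2})$ & $(2^{2j},1^*)$\\
$C_n$, $n\ge3$ & $(2^2,1^{2n-4})$ & $0$, $(2,1^{2n-2})$\\
$D_n$, $n\ge4$ & $(3^2,1^{2n-6})=A_2$ & $(2^{2j},1^*)$, $(3,2^{2j},1^*)$\\
$E_6$ & $A_2$ & $0,A_1,2A_1,3A_1$\\
$E_7$ & $A_2$ & $0,A_1,2A_1,(3A_1)',(3A_1)'',4A_1$\\
$E_8$ & $A_2$ & $0,A_1,2A_1,3A_1,4A_1$\\
$F_4$ & $\tilde A_1$ & $0,A_1$\\
$G_2$ & $G_2(a_1)$ & $0,A_1,\tilde A_1$\\ \bottomrule
\end{tabular}
\end{table}

\begin{maintheorem}\label{thm:A}
For a Zariski closed union $Z$ of nilpotent orbits, the following are equivalent.
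\begin{enumerate}[(i)]
\item Automorphic functions with Whittaker support in $Z$ are determined by their Whittaker coefficients.
\item The same holds for automorphic forms.
\item Every element of $Z$ has connected centralizer in the adjoint group.
\item $Z\subset\cN$.
\end{enumerate}
\end{maintheorem}

In types $B$, $C$ and $F$ the critical orbit is itself next-to-minimal. So the restriction to simply-laced groups in \cite{GGKPS2} cannot simply be dropped.

\subsection{Statements of Theorems \ref{thm:B} and \ref{thm:C}}\label{ss:BC}
An orbit is \emph{spherical} if it contains a dense $B$-orbit. The \emph{height} of $\varphi$ is the largest $k$ with $(\ad f_\varphi)^k\ne0$. Let $\cZ$ be the union of the spherical orbits in $\cN$. Outside type $A$ we have $\cZ=\cN$, see Lemma \ref{lem:tables}.

Identify $\fa=X_*(T)\otimes\mathbb R$ with its dual by a rational $W$-invariant inner product. For $x\in\fa$ and a subspace $\fe\subset\fa$ spanned by roots, write $x=x_\fe+z_\fe$ with $x_\fe\in\fe$ and $z_\fe\perp\fe$. Fix a rational dominant $x$ such that
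\begin{equation}\label{eq:gen}
\alpha(z_\fe)\neq0\quad\text{for all such $\fe$ and all roots }\alpha\notin\fe .
\end{equation}
This excludes finitely many hyperplanes. Fix also a rational number $t$, large in terms of $x$.

Let $\sigma\in W$ satisfy $\sigma^2=1$, and let $\Phi_\sigma$ be the set of roots in its $(-1)$-eigenspace. Let $\cK_\sigma\subset\Phi^+$ be the Kostant cascade of $\Phi_\sigma$. It is obtained by taking the highest root of each component, passing to the roots orthogonal to these, and repeating. It is an orthogonal basis of the $(-1)$-eigenspace. Put
\begin{gather*}
h_\sigma=\sum_{\beta\in\cK_\sigma}\beta^\vee,\qquad z_\sigma=\tfrac12(x+\sigma x),\qquad S_\sigma=h_\sigma+tz_\sigma,\\
Y_\sigma=\{\varphi\in(\fg^*)^{S_\sigma}_{-2}\cap\cZ:\ \supp\varphi\cap\Phi^+=\cK_\sigma\}.
\end{gather*}
Let $U_\sigma$ be the unipotent group with roots $\{\alpha\in\Phi:\alpha(S_\sigma)>0\}$, and $N_\sigma$ the one with roots $\{\alpha\in\Phi^+:\alpha(S_\sigma)\le0\}$. None of $Y_\sigma$, $U_\sigma$, $N_\sigma$ depends on $t$.

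\begin{maintheorem}\label{thm:B}
Let $\eta$ be an automorphic function with Whittaker support in $\cZ$. If $\eta$ has uniform moderate growth, in particular if it is an automorphic form, then
\begin{equation}\label{eq:B}
\eta(g)=\sum_{\sigma^2=1}\ \sum_{\varphi\in Y_\sigma}\ \sum_{u\in N_\sigma(\K)}\cF_{S_\sigma,\varphi}[\eta](ug),
\end{equation}
and the series converges absolutely and locally uniformly. Without any growth condition, $\eta=0$ if all the functions $\cF_{S_\sigma,\varphi}[\eta]$ in \eqref{eq:B} vanish.
\end{maintheorem}

Each term of \eqref{eq:B} is given by a single Whittaker coefficient. Let $\overline N$ be opposite to $N$.

\begin{maintheorem}\label{thm:C}
Let $\varphi\in Y_\sigma$. Then every component of $\Phi_\sigma$ has type $A_1$, $D_{2m}$, $E_7$, $E_8$ or $G_2$, and $N_{S_\sigma,\varphi}=U_\sigma$. There is $\gamma\in\Gamma$ such that $\gamma\varphi$ is supported on pairwise orthogonal simple roots and, for every automorphic function $\eta$ with Whittaker support in $\cZ$,
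\begin{equation}\label{eq:C}
\cF_{S_\sigma,\varphi}[\eta](g)=\int_{V(\A)}\cW_{\gamma\varphi}[\eta](v\gamma g)\,dv,\qquad V=\gamma U_\sigma\gamma^{-1}\cap\overline N .
\end{equation}
If all components have type $A_1$, one can take for $\gamma$ a representative $w_\sigma$ of the Weyl element that makes $S_\sigma$ dominant, and $V$ is trivial. Otherwise $\varphi$ has height three.
\end{maintheorem}

\begin{maincor}\label{cor:D}
Let $\eta$ have uniform moderate growth and Whittaker support in $\cZ$.
\begin{enumerate}[(i)]
\item If all orbits in $\WO(\eta)$ have height at most two, then
\begin{equation}\label{eq:D}
\eta(g)=\sum_{D}\ \sum_{\supp\psi=w_\sigma D}\ \sum_{u\in N_\sigma(\K)}\cW_\psi[\eta](w_\sigma ug).
\end{equation}
Here $D$ runs over the sets of pairwise orthogonal positive roots whose span contains no other positive root, $\sigma$ is the product of the reflections in $D$, and $\psi$ runs over characters of $\Lie N$.
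\item Let $U$ be the unipotent radical of any standard parabolic subgroup, and let $\xi$ be a character of $\Lie U$. Then
\begin{multline*}
\int_{[U]}\eta(vg)\chi_\xi(v)^{-1}dv\\
=\sum_{\sigma^2=1}\sum_{\varphi\in Y_\sigma}\sum_u\int_{(U\cap N_\sigma)(\A)}\cF_{S_\sigma,\varphi}[\eta](vug)\chi_{u\xi}(v)^{-1}dv,
\end{multline*}
where $u$ runs over the cosets in $(U\cap N_\sigma)(\K)\backslash N_\sigma(\K)$ such that $u\xi=\varphi$ on $\Lie(U\cap U_\sigma)$.
\end{enumerate}
\end{maincor}

Minimal and next-to-minimal orbits of simply-laced groups have height two. Hence \eqref{eq:D} improves on \cite[Theorem E]{GGKPS2} already for the automorphic forms treated there, since that formula contains non-compact adelic integrals.

\subsection{Statement of Theorem \ref{thm:E}}
\begin{maintheorem}\label{thm:E}
Let $\bG$ be adjoint and not of type $A$. There is an irreducible square-integrable automorphic representation of $\bG(\A)$ all of whose members have Whittaker support in $\overline{\Ocrit}$ and vanishing Whittaker coefficients.
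\end{maintheorem}

\subsection{Structure of the paper}
In \S\ref{sec:prel} we collect facts on orbits and Whittaker pairs. In \S\ref{sec:cells} we attach to each dominant $y\in\fa$ a partition of $\fg^*$ into affine subspaces, and show that the sum of the corresponding Fourier coefficients does not depend on $y$. The partition is modelled on Kempf's optimal one-parameter subgroups \cite{Kem}. Varying $y$ is a form of the deformation technique of \cite{GGS,GGKPS1}. Convergence rests on applying the product formula to an invariant polynomial, a device from the theory of heights of semistable points \cite{Bur}.

In \S\ref{sec:BC} we take $y=tx$ and prove Theorems \ref{thm:B} and \ref{thm:C}. A link between spherical conjugacy classes and involutions in $W$ is known from \cite{CCC}, although we do not use it. In \S\ref{sec:E} we prove Theorems \ref{thm:E} and \ref{thm:A}. The counterexamples are multiple residues of Eisenstein series, in the manner of Jacquet \cite{Jac}, built from the cusp forms of Howe and Piatetski-Shapiro \cite{HPS}. Examples are in \S\ref{sec:ex}.

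\section{Definitions and preliminaries}\label{sec:prel}

\subsection{Small nilpotent orbits}
By Panyushev \cite{Pan}, a nilpotent orbit is spherical if and only if its height is at most three. Hence $\cZ$ is closed, and a spherical orbit meets a Levi subalgebra in spherical orbits.

\begin{lemma}\label{lem:tables}
\begin{enumerate}[(i)]
\item The orbits in $\cN$ are those in Table \ref{tab}. Their centralizers in the adjoint group are connected, and that of $\Ocrit$ is not. Outside type $A$ they have height at most three.
\item Suppose that the rank is at least two, that $-1\in W$, and that $\cO\subset\cN$ has dimension $\dim B$. Then $\cO$ is $(3,2^{2m-2},1)$ in $D_{2m}$, or $4A_1$ in $E_7$, or $4A_1$ in $E_8$, or $\tilde A_1$ in $G_2$. These orbits have height three. They are principal in Levi subalgebras of type $kA_1$ with $k=m+1,4,4,1$, and their reductive centralizers have type $C_{m-1},C_3,C_4,C_1$, respectively.
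\end{enumerate}
\end{lemma}
\begin{proof}
This is read off from the dominance order on partitions and the tables in \cite[Ch.~13]{Car} and \cite{CM}. In (ii), the largest orbit in $\cN$ has dimension at most $n^2$ for $B_n$, $2n$ for $C_n$ and $16$ for $F_4$, which is less than $\dim B$. In the remaining four cases the largest orbit is the one listed, of dimension $4m^2,70,128,8$ respectively, which equals $\dim B$.
\end{proof}

\subsection{Relating different Whittaker pairs}
We use three known facts, valid for reductive groups. The last two are recalled in \cite[\S2.2]{GGKPS2}.
\begin{enumerate}
\item[(P1)] For a Whittaker pair $(S,\varphi)$ one can write $S=h+Y$, where $(h,\varphi)$ is neutral and $Y$ commutes with $h$ and $f_\varphi$ \cite[\S3]{GGS}.
\item[(P2)] Let $S,Y$ be commuting rational semisimple elements and let $\varphi,\varphi'\in(\fg^*)^S_{-2}$, with $\varphi\in(\fg^*)^Y_0$ and $\varphi'\in(\fg^*)^Y_{>0}$. If $\varphi+\varphi'$ is geometrically conjugate to $\varphi$, then it is conjugate to $\varphi$ by an element of $\Gamma$ that centralizes $S$ \cite{GGKPS1}.
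\item[(P3)] Let $(H,\varphi)$ and $(S,\varphi)$ be Whittaker pairs with $[H,S]=0$, $\fg^H_1=\fg^S_1=0$ and $\fg_\varphi\cap\fg^H_{\ge1}\subset\fg^{S-H}_{\ge0}$. Suppose that no orbit in $\WO(\eta)$ has larger dimension than that of $\varphi$. Then
\[
\cF_{H,\varphi}[\eta](g)=\int_{V(\A)}\cF_{S,\varphi}[\eta](vg)\,dv,\qquad \Lie V=\fg^H_{>1}\cap\fg^S_{<1}.
\]
This is \cite[Theorem B]{GGKPS1} if the orbit of $\varphi$ is in $\WO(\eta)$. Otherwise both sides vanish by \cite[Theorem C]{GGS}.
\end{enumerate}

It is convenient to integrate over a smaller group than $N_{S,\varphi}$. Put
\[
\cE_{S,\varphi}[\eta](g)=\int_{[\exp\fg^S_{\ge2}]}\eta(ng)\chi_\varphi(n)^{-1}dn .
\]
This also makes sense for irrational $S\in\fa$. It equals $\cF_{S,\varphi}[\eta]$ if the pair is neutral or if $\ad S$ has no eigenvalue in $[1,2)$.

\begin{lemma}\label{lem:van}
Let $\eta$ have Whittaker support in a closed set $Z$. Then $\cE_{S,\varphi}[\eta]=0$ for every Whittaker pair with $\varphi\notin Z$.
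\end{lemma}
\begin{proof}
Take a counterexample in which the orbit of $\varphi$ has maximal dimension. Write $S=h+Y$ as in (P1) and put $S_a=h+aY$. The space $\fg^{S_a}_{\ge2}$ is locally constant away from finitely many rational values of $a$. Let $a$ be such a value and let $b$ be close to $a$. Then $\fg^{S_a}_{>2}\subset\fg^{S_b}_{\ge2}\subset\fg^{S_a}_{\ge2}$, so there is an abelian Fourier expansion
\[
\cE_{S_b,\varphi}[\eta]=\sum_{\varphi'}\cE_{S_a,\varphi+\varphi'}[\eta],\qquad
\varphi'\in(\fg^*)^{S_a}_{-2}\cap(\fg^*)^{(b-a)Y}_{>0}.
\]
The orbit closure of $\varphi+\varphi'$ contains $\varphi$, so $\varphi+\varphi'\notin Z$. By maximality, a term can be non-zero only if $\varphi+\varphi'$ is geometrically conjugate to $\varphi$. By (P2) it is then a translate of $\cE_{S_a,\varphi}[\eta]$. Thus $\cE_{S_b,\varphi}[\eta]$ and $\cE_{S_a,\varphi}[\eta]$ vanish together. Moving from $a=1$ to $a=0$ gives $\cF_{h,\varphi}[\eta]\ne0$, contrary to $\varphi\notin Z$.
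\end{proof}

\section{Partitions of $\fg^*$ and their Fourier coefficients}\label{sec:cells}

\subsection{Nearest points in the building}
For $S\in\fa$ let $P_S=L_SU_S$ be the parabolic subgroup with Lie algebra $\fg^S_{\ge0}$, and put $N^S=N\cap U_{-S}$. Let $\mathcal B$ be the Euclidean cone over the Tits building of $\bG(\Kb)$. It is a complete CAT(0) space \cite[II.3, II.10]{BH}, and any two of its points lie in an apartment $g\fa$. The stabilizer of $S\in\fa$ is $P_S(\Kb)$, which is transitive on the apartments through $S$. So $P_S$, $\fg^S_{\ge r}$ and $\fg^S_{>r}$ are defined, over $\Kb$, for every $S\in\mathcal B$. By the Bruhat decomposition every point is $u^{-1}S$ for a unique $S\in\fa$ and a unique $u\in N^S(\Kb)$.

Working in a common apartment, one sees that for $S'$ close enough to $S$
\begin{equation}\label{eq:near}
P_{S'}\subset P_S,\qquad \fg^S_{>2}\subset\fg^{S'}_{>2}\subset\fg^{S'}_{\ge2}\subset\fg^S_{\ge2}.
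\end{equation}
The required distance depends only on the orbit of $S$.

For $\xi\in\fg^*\otimes\Kb$ put $C(\xi)=\{S\in\mathcal B:\xi(\fg^S_{>2})=0\}$. We have
\[
C(\xi)\cap\fa=\{S:\alpha(S)\le2\text{ for all }\alpha\in\supp\xi\},
\]
and similarly in every apartment. So $C(\xi)$ is convex. It contains $0$, and it is closed by \eqref{eq:near}. For dominant $y\in\fa$ let $S_y(\xi)$ be the point of $C(\xi)$ nearest to $y$. It is unique and is a $1$-Lipschitz function of $y$ \cite[II.2.4]{BH}. Note that $N(\Kb)$ fixes $y$.

We call a pair $(S,\varphi)$ with $S\in\fa$ and $\varphi\in(\fg^*)^S_{-2}$ \emph{$y$-optimal} if $S_y(\varphi)=S$. We write $\cone(\Psi)$ for the set of non-negative combinations of $\Psi$.

\begin{lemma}\label{lem:opt}
\begin{enumerate}[(i)]
\item There is a finite set $\Sigma_y\subset\fa$ such that for each $\xi\in\fg^*$ we have $S_y(\xi)=u^{-1}S$ with $S\in\Sigma_y$ and $u\in N^S(\K)$. If $y$ is rational, so are the points of $\Sigma_y$.
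\item If $S=S_y(\xi)$ and $\xi'=\xi$ on $\fg^S_{\ge2}$, then $S_y(\xi')=S$.
\item $(S,\varphi)$ is $y$-optimal if and only if
\[
y-S\in\cone(\supp n\varphi)\quad\text{for all }n\in(N\cap L_S)(\Kb).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $u$ fixes $y$, the point $S$ is the projection of $y$ to $C(u\xi)\cap\fa$, which is one of finitely many rational polyhedra. The Galois group acts by isometries, fixes $y$ and preserves $C(\xi)$. Hence it fixes $u^{-1}S$, and so it fixes $u$.

(ii) By \eqref{eq:near}, $C(\xi)$ and $C(\xi')$ coincide near $S$. By convexity a local minimum of the distance to $y$ is global.

(iii) A point near $S$ has the form $pS'$ with $p\in P_S$ and $S'\in\fa$ near $S$. As $U_S\subset P_{S'}$, the Bruhat decomposition of $L_S$ lets us take $p=n^{-1}$ with $n\in N\cap L_S$. So $S_y(\varphi)=S$ if and only if $S$ is the projection of $y$ to $C(n\varphi)\cap\fa$ for all such $n$. All the inequalities defining this polyhedron are equalities at $S$, so its normal cone at $S$ is $\cone(\supp n\varphi)$.
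\end{proof}

The \emph{$y$-cell} of $\xi\in\fg^*$ is the set $A$ of all $\xi'\in\fg^*$ that agree with $\xi$ on $\fg^S_{\ge2}$, where $S=S_y(\xi)$. By the lemma the $y$-cells partition $\fg^*$. Let $\cE_A[\eta]$ be the Fourier coefficient along $\exp\fg^S_{\ge2}$ with the character $\chi_\xi$. The cells correspond bijectively to the triples $(S,\varphi,u)$, where $(S,\varphi)$ is $y$-optimal and $u\in N^S(\K)$, and
\begin{equation}\label{eq:triple}
\cE_A[\eta](g)=\cE_{S,\varphi}[\eta](ug).
\end{equation}

\subsection{Convergence}
We use max-norms $\|\cdot\|_v$ with respect to bases of weight vectors, and an adelic height $\|g\|$ as in \cite[I.2.2]{MW95}. Uniform moderate growth means that $|X\eta(g)|\le c_X\|g\|^r$ for all $X$ in the enveloping algebra at infinity, with $r$ independent of $X$.

\begin{prop}\label{prop:conv}
If $\eta$ has uniform moderate growth and $y$ is dominant, then $\sum_A|\cE_A[\eta](g)|$, taken over the $y$-cells, converges locally uniformly.
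\end{prop}
\begin{proof}
Fix $S\in\Sigma_y$ and let $g$ range over a compact set. Below $c$ and $r$ denote constants independent of $(\varphi,u)$, and $c_v$ denotes such constants with $c_v=1$ for almost all $v$.

\emph{Step 1: reduction to rational $y$ and $S$.} The cone $Q=\bigcap_n\cone(\supp n\varphi)$ of Lemma \ref{lem:opt}(iii) is rational polyhedral and takes finitely many values, so we may fix it. Consider the pairs $(y',S')$ such that $y'$ is dominant, $y'-S'\in Q$, and all the numbers $\alpha(S')$ and $\alpha(S')-2$ have the same signs as for $S$. These are rational linear conditions and $(y,S)$ satisfies them. So some rational pair does. Passing to it preserves optimality and does not change the terms.

\emph{Step 2: an invariant.} Choose $m>0$ such that $my$ and $\kappa=mS$ are characters of $T$. Then $\kappa$ extends to $P_S$. Let $\be$ be a highest weight vector of weight $my$ in an irreducible $\bG$-module. Let $V_0$ be the $S$-eigenspace containing $\be$, and let $V_1$ be the $L_S$-module $V_0\otimes\kappa^{-1}$. In $V_1$ the vector $\be$ has weight $m(y-S)$.

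For optimal $(S,\varphi)$ we claim that the closure of the $L_S$-orbit of $(\varphi,\be)$ in $(\fg^*)^S_{-2}\oplus V_1$ does not meet $(\fg^*)^S_{-2}\oplus0$. Otherwise, by the Hilbert--Mumford criterion \cite[Theorem 1.4]{Kem}, there is a cocharacter $\lambda$ of $L_S$ such that $\lambda(s)\varphi$ has a limit and $\lambda(s)\be\to0$ as $s\to0$. These conditions persist if $\lambda$ is conjugated by an element of its own parabolic subgroup. By the Bruhat decomposition we may thus assume $\lambda=n^{-1}\lambda_0n$, with $\lambda_0\in X_*(T)$ and $n\in(N\cap L_S)(\Kb)$. Then $\alpha(\lambda_0)\le0$ on $\supp n\varphi$ and $(y-S,\lambda_0)>0$. This contradicts Lemma \ref{lem:opt}(iii).

Hence there is an $L_S$-invariant polynomial $p$ over $\K$, of some bidegree $(d_1,d_2)$ with $d_2>0$, such that $p(\varphi,\be)\neq0$. By the Hilbert basis theorem finitely many $p$ serve for all $\varphi$, so we may fix $p$.

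\emph{Step 3: heights.} Write $u=nlk$ with $n\in U_S(\A)$, $l\in L_S(\A)$ and $k$ in the standard maximal compact subgroup. Put
\[
\Delta=\prod_v\max(1,\|l_v^{-1}\varphi\|_v).
\]
The $V_0$-component of $l^{-1}n^{-1}\be=ku^{-1}\be=k\be$ is $l^{-1}\be$. So $\|l_v^{-1}\be\|_v\le c_v$. The invariance of $p$ gives
\[
|p(\varphi,\be)|_v=|p(l_v^{-1}\varphi,\kappa(l_v)l_v^{-1}\be)|_v\le c_v\|l_v^{-1}\varphi\|_v^{d_1}|\kappa(l_v)|_v^{d_2}.
\]
Let $\be'$ be an extremal vector of weight $\kappa$ in an irreducible $\bG$-module. The stabilizer of its line is $P_S$, so $\|u^{-1}\be'\|_v\le c_v|\kappa(l_v)|_v^{-1}$. Since $p(\varphi,\be)\in\K^\times$, the product formula yields
\[
\prod_v\|u^{-1}\be'\|_v^{d_2}\le c\,\Delta^{d_1}.
\]
The map $u\mapsto u^{-1}\be'$ is a closed immersion of $U_{-S}$, and the $\be'$-coordinate of $u^{-1}\be'$ is $1$. Therefore $\|u\|\le c\Delta^r$. Also $\|l\|\le c\|u\|^r$. It follows that the height $H(u,\varphi)=\|u\|\prod_v\max(1,\|\varphi\|_v)$ satisfies
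\begin{equation}\label{eq:height}
H(u,\varphi)\le c\,\Delta^r.
\end{equation}

\emph{Step 4: decay.} Lift $l$ and $k$ to $G$ so that $u=nlk$ still holds. For $X\in\fg^S_2(\A)$ we have
\[
\cE_{S,\varphi}[\eta](nl\exp(X)kg)=\chi\bigl((l^{-1}\varphi)(X)\bigr)\,\cE_{S,\varphi}[\eta](ug).
\]
The element $kg$ stays in a compact set. Taking $X$ in a small open subgroup at the finite places, we see that the term vanishes unless the finite part of $l^{-1}\varphi$ lies in a fixed compact set. Differentiating repeatedly in $X$ at the archimedean places, we then get, for every $j$,
\[
|\cE_{S,\varphi}[\eta](ug)|\le c_j\,\Delta^{-j}\|u\|^r,
\]
with $r$ independent of $j$. By \eqref{eq:height} the terms decay faster than any power of $H(u,\varphi)$. The number of rational pairs $(u,\varphi)$ of bounded height grows polynomially in the bound, and the proposition follows.
\end{proof}

\subsection{Independence of $y$}
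\begin{prop}\label{prop:exp}
Let $\eta$ be an automorphic function and let $y$ be dominant. If $\cE_A[\eta]=0$ for all $y$-cells $A$, then $\eta=0$. If $\eta$ has uniform moderate growth, then $\eta=\sum_A\cE_A[\eta]$.
\end{prop}
\begin{proof}
Let $y'$ be dominant and close to $y$. By the Lipschitz property and the finiteness of $\Sigma_y$, \eqref{eq:near} holds for $S=S_y(\xi)$ and $S'=S_{y'}(\xi)$, for all $\xi$ at once.

Let $\xi,\xi'$ lie in the same $y'$-cell $A'$. Then $\xi'$ vanishes on $\fg^{S'}_{>2}\supset\fg^S_{>2}$, so $S_y(\xi)\in C(\xi')$. Symmetrically $S_y(\xi')\in C(\xi)$. Thus the two points are equally far from $y$, and they coincide by uniqueness. So $A'$ is a union of $y$-cells, one for each extension of $\xi|_{\fg^{S'}_{\ge2}}$ to $\fg^S_{\ge2}$. Since $\fg^{S'}_{\ge2}\supset\fg^S_{>2}$, the identity
\[
\cE_{A'}[\eta]=\sum_{A\subset A'}\cE_A[\eta]
\]
is an abelian Fourier expansion. In particular its left side vanishes identically if and only if all terms on the right do.

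Hence the vanishing of all $\cE_A[\eta]$ is a locally constant condition on $y$. Under the growth assumption, Proposition \ref{prop:conv} allows regrouping, so $\sum_A\cE_A[\eta]$ is locally constant in $y$ too. The dominant cone is connected. For $y=0$ there is only one cell, and its coefficient is $\eta$.
\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:BC}

\subsection{The optimal pairs}
Let $y=tx$ with $x,t$ as in \S\ref{ss:BC}. By \eqref{eq:gen}, $x_\fe$ lies in no proper subspace $\fe'\subset\fe$ spanned by roots: otherwise $z_{\fe'}=z_\fe$ would be killed by a root in $\fe\setminus\fe'$. Let $L_\sigma$ be the Levi subgroup with roots $\Phi_\sigma$.

We use the following results of Kostant \cite[Theorems 2.3, 2.5, 2.8 and Remark 0.2]{Kos} on a semisimple group with Borel subgroup $TN$, $\fn=\Lie N$, and cascade $\cK$. The second is also due to Joseph.
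\begin{enumerate}
\item[(K1)] The Borel subgroup has an open orbit on $\fn^*$. It is the union of the $N$-orbits of the functionals with support $\cK$, and no two of these are $N$-conjugate. They are fixed by the root groups of $\cK$.
\item[(K2)] Every dominant weight in the lattice spanned by $\cK$ is the weight of a non-zero element of $\mathrm{Sym}(\fn)^N$.
\end{enumerate}

\begin{prop}\label{prop:class}
For $t$ large, the map $(\sigma,\varphi,n)\mapsto(S_\sigma,n^{-1}\varphi)$ is a bijection from the triples with $\sigma^2=1$, $\varphi\in Y_\sigma$, $n\in(N\cap L_{S_\sigma})(\K)$ onto the $y$-optimal pairs whose second entry lies in $\cZ$. For $\varphi\in Y_\sigma$, the orbit $L_\sigma\varphi$ has the dimension of a Borel subgroup of the derived group of $L_\sigma$.
\end{prop}
\begin{proof}
Let $\varphi\in Y_\sigma$. For $t$ large, $y-S_\sigma=t(x-z_\sigma)-h_\sigma$ is dominant for $L_\sigma$, and it lies in the rational span of $\cK_\sigma$. By (K2) a positive multiple of it is the weight of an invariant polynomial on $\Lie(N\cap L_\sigma)^*$. This polynomial has no zero on the open orbit. By (K1), for each $n\in N\cap L_\sigma$ one of its monomials is therefore non-zero at $n\varphi$. Hence $y-S_\sigma\in\cone(\supp n\varphi)$, and the pairs in question are optimal by Lemma \ref{lem:opt}(iii).

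Conversely, let $(S,\varphi)$ be optimal with $\varphi\in\cZ$. We work over $\Kb$ until the last step.

\emph{Step 1: a Levi subgroup.} Choose $n\in N\cap L_S$ such that the span $\fe$ of $\supp n\varphi$ has minimal dimension. Since $y-S\in\fe$, we have $S=h+tz_\fe$ with $h\in\fe$. The equations $\alpha(h)=2$, $\alpha\in\supp n\varphi$, determine $h$, so $h$ lies in a finite set independent of $t$. By \eqref{eq:gen}, $|\alpha(S)|>2$ for all roots $\alpha\notin\fe$ once $t$ is large. Let $L$ be the Levi subgroup with roots $\Phi\cap\fe$, let $L'$ be its derived group, and put $B'=B\cap L'$, $N'=N\cap L'$. Then $L_S\subset L$ and $\varphi\in(\fl')^*$. By minimality $\supp\varphi$ spans $\fe$. If $\fe=0$ we get $\sigma=1$, so assume $\fe\ne0$.

\emph{Step 2: for all $n\in N'$, $x_\fe$ lies in the interior of $\cone(\supp n\varphi)$ in $\fe$.} Let $Q$ be this cone and suppose $x_\fe\notin Q$. The polar cone of $Q$ in $\fa$ is contained in $C(n\varphi)$. Its distance from $y$ is the length of the projection of $y$ to $Q$. This is at most $ct|x_\fe|$, with one constant $c<1$ for the finitely many possible $Q$. But the distance from $y$ to $C(n\varphi)$ equals that to $C(\varphi)$, which is $|tx_\fe-h|$. For $t$ large this is a contradiction, so $x_\fe\in Q$. A non-interior point of $Q$ lies in a proper subspace of $\fe$ spanned by roots, so $x_\fe$ is interior.

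\emph{Step 3: $\varphi$ has finite stabilizer in $B'$.} Let $\be$ be a highest weight vector for $L'$ whose weight is a positive multiple of $x_\fe$. Suppose $(\varphi,\be)$ has a limit under a non-trivial cocharacter of $L'$. As in Step 2 of Proposition \ref{prop:conv}, we obtain $n\in N'$ and $0\neq\lambda_0\in\fe$ with $\alpha(\lambda_0)\le0$ on $\supp n\varphi$ and $(x_\fe,\lambda_0)\ge0$. This contradicts Step 2. By the Hilbert--Mumford criterion $(\varphi,\be)$ is stable, so its stabilizer in $L'$ is finite. Since $N'$ fixes $\be$, the stabilizer of $\varphi$ in $N'$ is trivial. A torus in $B'$ that fixes $\varphi$ is $N'$-conjugate to a subtorus of $T$ that fixes some $n\varphi$, and so it is trivial by Step 2. This proves the claim.

The orbit $L'\varphi$ is spherical, so its dimension is at most $\dim B'$. Thus it equals $\dim B'$, and $\fl'=\fb'\oplus\fl'_\varphi$. Consequently
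\begin{equation}\label{eq:frob}
(X,X')\mapsto\varphi([X,X'])\quad\text{is non-degenerate on }\fb'.
\end{equation}

\emph{Step 4: normal form.} By \eqref{eq:frob} the $B'$-orbit of $\varphi|_{\fb'}$ is open, hence so is that of $\varphi|_{\fn'}$. Let $\cK$ be the cascade of $L'$. By (K1) there is $n\in N'$ with $\supp n\varphi\cap\Phi^+=\cK$. An element of $\fe$ killed by $\cK$ lies in the radical of the form \eqref{eq:frob} for $n\varphi$. So $\cK$ spans $\fe$. The product $\sigma$ of the reflections in $\cK$ is then the involution with $(-1)$-eigenspace $\fe$, and $\cK=\cK_\sigma$, $z_\fe=z_\sigma$.

The root group of $\beta\in\cK$ fixes $n\varphi|_{\fn'}$ and shifts $n\varphi|_\fe$ by arbitrary multiples of $\beta$. So we can choose $n$ such that also $n\varphi|_\fe=0$. Now both $X=h_\sigma$ and $X=\Ad(n)h$ lie in $\fb'$ and satisfy
\[
(n\varphi)([X,X'])=2(n\varphi)(X')\qquad\text{for all }X'\in\fb'.
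\]
By \eqref{eq:frob}, $\Ad(n)h=h_\sigma$. Reducing modulo $\fn'$ gives $h=h_\sigma$. Thus $S=S_\sigma$ and $n\in L_S$.

Finally, by (K1) the restriction $n\varphi|_{\fb'}$ does not depend on the choice of $n$, and by \eqref{eq:frob} its stabilizer in $N'$ is trivial. So $n$ is unique, and therefore rational. Hence $n\varphi\in Y_\sigma$. As $\sigma$ is determined by the span of $\supp\varphi$, the map is bijective. The dimension was found in Step 3.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Let $\varphi\in Y_\sigma$ and $L=L_\sigma$. Each simple factor of $L$ has $-1$ in its Weyl group. Its critical orbit, if it has one, lies in that of $\bG$. So each component of $\varphi$ is spherical and lies in the set $\cN$ of its factor. By Proposition \ref{prop:class} its orbit has the dimension of a Borel subgroup of that factor. Lemma \ref{lem:tables}(ii) now gives the list of types and the assertion on the height.

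For a root $\alpha$ in a simply-laced component we have $\sum_{\beta\in\cK_\sigma}\langle\alpha,\beta^\vee\rangle^2=4$, so $\alpha(h_\sigma)$ is even. The same holds in $G_2$ by inspection. So $\ad S_\sigma$ has no eigenvalue in $(0,2)$, and
\begin{equation}\label{eq:EF}
N_{S_\sigma,\varphi}=U_\sigma,\qquad \cE_{S_\sigma,\varphi}=\cF_{S_\sigma,\varphi}.
\end{equation}
If all components have type $A_1$, then $U_\sigma$ is a maximal unipotent subgroup, and \eqref{eq:C} follows on conjugating by $w_\sigma$.

In general, we claim that $\varphi$ is $L(\K)$-conjugate to a functional supported on pairwise orthogonal simple roots of $L$. Consider a factor of rank at least two. By Lemma \ref{lem:tables} the geometric orbit contains such a rational functional. Its reductive centralizer $C$ in the adjoint group is connected of type $C_j$. The group $C$ has a non-trivial central element, namely the image of $-1\in\mathrm{SL}_2$, because the height is odd. It contains the centre of a split Levi subgroup of type $kA_1$, which has rank $j$. So $C$ is the split group $\mathrm{Sp}_{2j}$, and $H^1(\K,C)=1$. The rational points of the orbit therefore form one orbit under the rational points of the adjoint group. That group is the product of its split torus and the image of $L(\K)$, and the torus preserves supports. This proves the claim.

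Write $h_\sigma=h+Y$ in $[\fl,\fl]$ as in (P1). Choose a maximal split torus in the centralizer of the $\mathfrak{sl}_2$-triple whose Lie algebra $\mathfrak c$ contains $Y$. By the claim, the centralizer of $\mathfrak c$ in $\fl$ is a Levi subalgebra of type $kA_1$ in which $\varphi$ is principal. Let $Y'\in\mathfrak c$ be rational, generic and close to $Y$, and put $S'=h+sY'$ with $s\gg0$. Then $\fl^{S'}_{\ge2}=\fl^{S'}_{>0}$ is the nilradical of a Borel subalgebra, and $\varphi$ is supported on pairwise orthogonal simple roots for it. The $h$-weights on $\fl_\varphi$ are non-positive. So on $\fl_\varphi\cap\fl^{h_\sigma}_{\ge1}$ the $Y$-weights are at least $1$, the $Y'$-weights are positive, and hence the $(S'-h_\sigma)$-weights are positive.

Let $\eta'(l)$ be the constant term of $\eta$ along $U_{z_\sigma}$, evaluated at $lg$. This is an automorphic function on the preimage of $L(\A)$. Its neutral coefficient for a pair $(h',\varphi')$ is given by $\cE_{h'+t'z_\sigma,\varphi'}[\eta]$ with $t'\gg0$. By Lemma \ref{lem:van} all orbits in $\WO(\eta')$ are spherical, so none has larger dimension than $L\varphi$. Thus (P3) applies to $\eta'$ and the pairs $(h_\sigma,\varphi)$, $(S',\varphi)$.

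Its left side at $l=1$ is $\cF_{S_\sigma,\varphi}[\eta](g)$. The integrand on the right is the coefficient of $\eta$ along the maximal unipotent subgroup $\exp(\fl^{S'}_{>0})U_{z_\sigma}$. Choose $\gamma\in\Gamma$ that conjugates this group to $N$ and takes $h_\sigma,S',z_\sigma$ into $\Lie T$. This gives \eqref{eq:C}. \qed

\subsection{Proof of Theorem \ref{thm:B} and Corollary \ref{cor:D}}
Apply Proposition \ref{prop:exp} with $y=tx$ and write the terms as in \eqref{eq:triple}. By Lemma \ref{lem:van} only functionals in $\cZ$ contribute. By Proposition \ref{prop:class} and \eqref{eq:EF} the remaining terms are
\[
\cE_{S_\sigma,n^{-1}\varphi}[\eta](ug)=\cF_{S_\sigma,\varphi}[\eta](nug),
\]
with $\varphi\in Y_\sigma$, $n\in(N\cap L_{S_\sigma})(\K)$ and $u\in N^{S_\sigma}(\K)$. The product $nu$ runs once over $N_\sigma(\K)$. This proves Theorem \ref{thm:B}.

For Corollary \ref{cor:D}(i), the terms with $\varphi$ of height three vanish by Lemma \ref{lem:van}. By Theorem \ref{thm:C} the other terms are those of \eqref{eq:D} with $\psi\in\cZ$. The terms of \eqref{eq:D} with $\psi\notin\cZ$ vanish by the same lemma.

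For (ii), we have $N=(N\cap U_\sigma)N_\sigma$, so the inner sum in \eqref{eq:B} is a sum over $(N\cap U_\sigma)(\K)\backslash N(\K)$. Since $U$ is normal in $N$, the $U(\K)$-orbits on this set are indexed by $u\in(U\cap N_\sigma)(\K)\backslash N_\sigma(\K)$. Absolute and locally uniform convergence lets us integrate over $[U]$ and unfold. The orbit of $u$ contributes
\[
\int_{(U\cap U_\sigma)(\K)\backslash U(\A)}\cF_{S_\sigma,\varphi}[\eta](vug)\chi_{u\xi}(v)^{-1}dv.
\]
Write $U=(U\cap U_\sigma)(U\cap N_\sigma)$. The integral over $[U\cap U_\sigma]$ is $1$ if $u\xi$ and $\varphi$ agree there, and $0$ otherwise. \qed

\section{Proof of Theorems \ref{thm:E} and \ref{thm:A}}\label{sec:E}

Let $\bG$ be adjoint. In type $G_2$ the critical orbit is subregular, so any non-generic cuspidal representation proves Theorem \ref{thm:E}. One is obtained by globalizing a unipotent supercuspidal representation \cite[Appendice 1]{Hen}, since these are not generic.

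From now on the type is $B$, $C$, $D$, $E$ or $F$. Let $P=MU$ be the standard parabolic subgroup with $M$ of type $D_4$ if $\bG$ is simply-laced, and of type $B_2$ otherwise. Let $J$ consist of the three outer simple roots of $D_4$, respectively of the long simple root of $B_2$. Define a weight $\Lambda$ by
\[
\langle\Lambda,\alpha^\vee\rangle=0\ \ (\alpha\in J),\qquad \langle\Lambda,\alpha^\vee\rangle=1\ \ (\alpha\text{ simple},\ \alpha\notin J).
\]
Write $\Lambda=\nu+\lambda_0$, where $\nu$ is in the span of the roots of $M$ and $\lambda_0$ is orthogonal to it. As $\nu$ is a non-negative combination of the simple roots of $M$, we have $\langle\lambda_0,\alpha^\vee\rangle\ge1$ for simple $\alpha$ outside $M$.

The weight $2\Lambda$ is the weighted Dynkin diagram of an orbit $\cO^\vee$ of the dual group. It is the subregular orbit in types $B,C,F$, the orbit $(2n-5,3,1,1)$ in type $D_n$, and $E_n(a_3)$ in type $E_n$. In each case its Spaltenstein dual is
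\begin{equation}\label{eq:dual}
d(\cO^\vee)=\Ocrit,
\end{equation}
see \cite[Ch.~13]{Car} and \cite{CM}.

We say that an unramified representation has \emph{parameter} $\zeta$ if it is a subquotient of the normalized principal series induced from the character $\zeta$ of the torus. If $\zeta\circ\alpha^\vee=|\cdot|$ for some root $\alpha$, the representation is not generic. Indeed, it is then a subquotient of a representation induced from a character of a parabolic subgroup larger than a Borel subgroup.

\subsection{A cusp form on $M$}
\begin{lemma}\label{lem:tau}
There are a quadratic Hecke character $\epsilon\ne1$, a finite order character $\mu$ of $T(\K)\backslash T(\A)$ and a unitary cuspidal representation $\tau$ of $M(\A)$ with the following properties. For simple $\alpha$, the character $\mu\circ\alpha^\vee$ is $\epsilon$ if $\alpha\in J$ and is trivial otherwise. For almost all $v$, $\tau_v$ has parameter $\mu_v|\cdot|^\nu$. In particular $\tau$ is not generic.
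\end{lemma}
\begin{proof}
Choose a Hecke character $\vartheta$ of order $24$ and put $\epsilon=\vartheta^{12}$. At an unramified place let $q$ be the size of the residue field, and $\epsilon_v=\pm1$ the value at a uniformizer. There is a cuspidal representation $\Pi$ of $\mathrm{PGSp}_4\cong\mathrm{SO}_5$, of Howe--Piatetski-Shapiro type \cite{HPS,Sou}, whose Satake parameters are almost everywhere
\[
c_v=\mathrm{diag}(\epsilon_vq^{1/2},\,q^{1/2},\,q^{-1/2},\,\epsilon_vq^{-1/2})\in\mathrm{Sp}_4(\C).
\]
This proves the lemma for $\bG$ of type $B_2$.

For $D_4$, take the similitude theta lift of $\Pi$ to the split group $\mathrm{PGSO}_8$. It is non-zero, being in the stable range. Its Satake parameter is the image of $(c_v,\mathrm{diag}(q^{1/2},q^{-1/2}))$ under $\mathrm{Spin}_5\times\mathrm{Spin}_3\to\mathrm{Spin}_8$; see \cite{CG}.

This lift is cuspidal. Otherwise, by the tower property \cite{Ral84}, a constituent of $\Pi|_{\mathrm{Sp}_4}$ has its first occurrence on a split $\mathrm O_{2r}$ with $r\le3$. In the standard representation of $\mathrm{SO}_5(\C)$ the eigenvalues of $c_v$ are $\epsilon_vq^{\pm1},\epsilon_v,\epsilon_v,1$. We use the unramified theta correspondence \cite{Ral82}. If $r\le1$, then $q$ must be one of these eigenvalues, which fails when $\epsilon_v=-1$. If $r=2$ or $3$, the first lift is cuspidal. At places with $\epsilon_v=1$ its eigenvalues are $q^{\pm1},1,\dots,1$, so it is not generic. But split $\mathrm{SO}_4$ and $\mathrm{SO}_6$ are of type $A$, so all their cuspidal representations are generic.

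Let $\tau$ be an irreducible summand of the lift. Its Satake parameter is the product of a positive real element with $1$ or a fixed element of order two, according to the sign $\epsilon_v$. Its image in $\mathrm{SO}_8(\C)$ has torus coordinates $(\epsilon_vq,q,1,\epsilon_v)$. The three outer simple roots take the value $\epsilon_v$ on it, and the central one takes the value $q$. This proves the lemma for $D_4$.

In both cases $\mu$ is the composite of $\epsilon$ with an algebraic character. For general $\bG$, pull back along the surjection $M(\A)\to M_{\rm ad}(\A)$. For each simple $\alpha$ outside $M$ we then have $\mu\circ\alpha^\vee\in\{1,\epsilon\}$. If $\varpi_\alpha$ is the fundamental weight, $12\varpi_\alpha$ lies in the root lattice and is a character of $M$. Twisting by $\vartheta\circ(12\varpi_\alpha)$ multiplies $\mu\circ\alpha^\vee$ by $\epsilon$ and does not affect the other simple coroots. So we can make all these characters trivial.
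\end{proof}

\subsection{A multiple residue}
We use the theory of Eisenstein series for a maximal parabolic subgroup in the following form \cite[IV.3]{MW95}. Poles of the intertwining operator on the positive real axis are simple. At such a pole the non-trivial relative Weyl element preserves the cuspidal datum, and the residue defines a non-zero semidefinite Hermitian form on the induced representation.

\begin{lemma}\label{lem:nopole}
Let $M'\supset M$ be a Levi subgroup in which $M$ is a maximal Levi subgroup. If $\langle\Lambda,\gamma^\vee\rangle>1$ for all roots $\gamma$ of $U\cap M'$, then the global intertwining operator for $(M',M,\tau)$ is holomorphic at $\lambda_0$.
\end{lemma}
\begin{proof}
Let $\lambda'$ be the projection of $\lambda_0$ to the span of the roots of $M'$, and suppose there is a pole. Fix an unramified place $v$ as in Lemma \ref{lem:tau}. Let $R_v(a)$ be the local operator on the representation $I_v(a)$ of $M'(\K_v)$ induced from $\tau_v\otimes|\cdot|^{a\lambda'}$, normalized to fix the spherical vector. It is obtained from an operator on the principal series by passing to a subquotient. That operator is a product of rank one operators with real exponents $\langle\nu+a\lambda',\gamma^\vee\rangle$. For $a\ge1$ these exceed $1$, so $R_v(a)$ is holomorphic and invertible.

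Thus for $a\ge1$ the operators $R_v(a)$ define a continuous family of non-degenerate invariant Hermitian forms. The form at $a=1$ is a tensor factor of the semidefinite form given by the residue, so it is definite. By continuity on each isotypic component for the maximal compact subgroup, all these forms are definite. So $I_v(a)$ is unitary for all $a\ge1$. This is impossible, as its spherical matrix coefficient is unbounded for large $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $E(f,\lambda)$ be the Eisenstein series induced from $(P,\tau)$; if $M=\bG$ it is just a cusp form in $\tau$. Put $\lambda=(1+s)\lambda_0$, and let $r$ be the number of simple roots outside $M$.

For a root $\gamma$ of $U$, the number $\langle\Lambda,\gamma^\vee\rangle$ is a positive integer. It equals $1$ only if $\gamma^\vee$ is the sum of one simple coroot $\alpha^\vee$ outside $M$ and of coroots from $J$. The roots in $J$ are pairwise orthogonal, and $\alpha$ is joined to at most one $\beta\in J$, by a simple edge. Hence
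\begin{equation}\label{eq:one}
\langle\Lambda,\gamma^\vee\rangle=1\iff\gamma=\alpha\ \text{ or }\ \gamma=\alpha+\beta .
\end{equation}
In the first case $\mu\circ\gamma^\vee=1$, and in the second $\mu\circ\gamma^\vee=\epsilon$.

The cuspidal components of $E(f,\lambda)$ are sums of terms $M(w,\lambda)f$ \cite[II.1.7]{MW95}. The operator $M(w,\lambda)$ is a product of operators for maximal Levi subgroups, one for each indivisible positive relative root that $w$ makes negative. By \eqref{eq:one} and Lemma \ref{lem:nopole}, only the simple relative roots can contribute a pole at $s=0$, and each contributes at most a simple one. So $M(w,\lambda)f$ has a pole of order at most $r$, and of order less than $r$ unless $w$ is the long element $w_0$.

Let $f$ be factorizable and spherical outside a large finite set $\Sigma$ of places. By the Gindikin--Karpelevich formula, the places outside $\Sigma$ contribute to $M(w_0,\lambda)f$ the factor
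\[
\prod_{\gamma\text{ root of }U}\frac{L^\Sigma(\langle\nu+\lambda,\gamma^\vee\rangle,\ \mu\circ\gamma^\vee)}{L^\Sigma(1+\langle\nu+\lambda,\gamma^\vee\rangle,\ \mu\circ\gamma^\vee)} .
\]
By \eqref{eq:one}, and since $L^\Sigma(1,\epsilon)$ is finite and non-zero, this has a pole of order exactly $r$ at $s=0$. An unnormalized local intertwining operator never vanishes identically, as one sees on sections supported in the open cell. So we can choose $f_v$, $v\in\Sigma$, such that $M(w_0,\lambda)f$ has a pole of order $r$.

By \cite[I.4.10]{MW95}, $\eta=\lim_{s\to0}s^rE(f,\lambda)$ exists and is a non-zero automorphic form. Its only cuspidal exponent is $w_0\lambda_0$, which is strictly antidominant. By Langlands' criterion \cite[I.4.11]{MW95}, $\eta$ is square-integrable. Let $\pi$ be an irreducible summand of the representation that $\eta$ generates. For $v\notin\Sigma$ the form $\eta$ is a Hecke eigenvector, so $\pi_v$ is unramified with parameter $\mu_v|\cdot|^\Lambda$.

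In the range of convergence, the Bruhat decomposition writes a Whittaker coefficient of $E(f,\lambda)$ as a finite sum of integrals. Each has as an inner integral a Fourier coefficient of a form in $\tau$ along $N\cap M$. These vanish because $\tau$ is cuspidal and not generic. By analytic continuation, all Whittaker coefficients vanish on $\eta$, and hence on $\pi$.

Finally, choose by Chebotarev's theorem a place $v\notin\Sigma$ of large residue characteristic with $\mu_v=1$. Then $\pi_v$ has Satake parameter $q^{h^\vee/2}$, where $h^\vee$ is a neutral element for $\cO^\vee$. By Okada \cite{Oka}, see also \cite[\S1.2]{CMO}, the geometric wave-front set of this representation is $d(\cO^\vee)$. By \cite{MW87}, as explained in \cite[\S2]{GGKPS2}, every orbit with a non-zero Fourier coefficient on $\pi$ lies in the closure of the wave-front set of $\pi_v$. With \eqref{eq:dual} this completes the proof.
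\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Since $Z$ is closed, Lemma \ref{lem:tables}(i) shows that (iii) and (iv) are equivalent. Clearly (i) implies (ii).

Assume (iv). The difference of two functions with Whittaker support in $Z$ again has Whittaker support in $Z$. Outside type $A$, (i) therefore follows from Theorem \ref{thm:C} and the last assertion of Theorem \ref{thm:B}. In type $A$ every rational nilpotent orbit is principal in a $\K$-Levi subalgebra, and (i) is the form of the Piatetski-Shapiro--Shalika theorem given in \cite{GGKPS1}.

If (iv) fails, then $Z\supset\overline{\Ocrit}$. Take a form from Theorem \ref{thm:E} that is non-zero at the identity, and pull it back along $G\to\bG_{\rm ad}(\A)$. The Fourier coefficients of the pullback are the pullbacks of the Fourier coefficients. So (ii) fails. \qed

\section{Examples}\label{sec:ex}

\subsection{Type $D_4$}
There are $44$ elements $\sigma$ with $\sigma^2=1$. For $43$ of them $\Phi_\sigma$ has type $kA_1$ with $k\le3$, and their terms in \eqref{eq:B} are translates of Whittaker coefficients. The remaining element is $\sigma=-1$. In Bourbaki's numbering its cascade is $\{\theta,\alpha_1,\alpha_3,\alpha_4\}$, where $\theta$ is the highest root, and $\alpha_2(h_\sigma)=-2$. The group $U_\sigma$ is a Heisenberg group, and $(\fg^*)^{h_\sigma}_{-2}$ is the space of $2\times2\times2$ arrays. An array lies in $\cZ$ exactly when its hyperdeterminant vanishes. In suitable coordinates $Y_\sigma$ is therefore given by
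\[
\varphi_{-\alpha_2}^2\varphi_\theta+4\varphi_{\alpha_1}\varphi_{\alpha_3}\varphi_{\alpha_4}=0,
\]
with these five coordinates non-zero and the other three zero. The roots of $N_\sigma$ are $\alpha_2$ and $\alpha_2+\alpha_i$ for $i=1,3,4$.

\subsection{Type $E_8$}
The ten conjugacy classes of $\sigma$ contribute as follows.
\begin{center}\small
\begin{tabular}{lcccccccccc}\toprule
$\Phi_\sigma$&$\emptyset$&$A_1$&$2A_1$&$3A_1$&$4A_1$&$D_4$&$D_4{+}A_1$&$D_6$&$E_7$&$E_8$\\
orbit of $\varphi$&$0$&$A_1$&$2A_1$&$3A_1$&$4A_1$&$3A_1$&$4A_1$&$4A_1$&$4A_1$&$4A_1$\\ \bottomrule
\end{tabular}
\end{center}
A next-to-minimal form involves only the first three columns, that is, $1+120+3780$ sets $D$ in \eqref{eq:D}. The formulas of \cite{GGKPS2} reach the orbit $2A_1$, of dimension $92$. Theorem \ref{thm:B} reaches $4A_1$, of dimension $128$. By Theorem \ref{thm:E} no formula of this kind exists for $A_2$, of dimension $114$, or for any orbit above it.

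\subsection{Comparison of hypotheses}
The formulas of \cite{GGKPS2} hold for all automorphic functions. Theorems \ref{thm:A} and \ref{thm:C} hold in the same generality, but we prove the identity \eqref{eq:B} only under uniform moderate growth, which is used to rearrange the series. As in \cite{GGKPS2}, functions on a cover are not required to be genuine. Our counterexamples factor through the linear group, so we do not determine the optimal range for the genuine forms on a given non-trivial cover.

\end{document}
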